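\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}

\newcommand{\tw}{\operatorname{tw}}
\newcommand{\pw}{\operatorname{pw}}
\newcommand{\cw}{\operatorname{cw}}

\title{3-manifolds having prescribed treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

The treewidth of a closed 3-manifold is the least treewidth of the dual graph of any of its triangulations. In this paper we exhibit, for every $k\ge4$, a manifold whose treewidth is exactly $k$, and we prove that computing the treewidth of a 3-manifold is NP-hard. The interest of this invariant is algorithmic: many hard problems, such as the computation of a given Turaev--Viro invariant, are solved in polynomial time on triangulations of bounded treewidth \cite{BD,BMS}.

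Our method comes from the theory of bricks of Martelli and Petronio \cite{MP}. They build manifolds by gluing a few standard blocks along tori, and they observe that a set of edges disconnecting the singular graph of a spine determines a separating surface, called on the spine its \emph{trace}. A torus needs two such edges, which is also the number of edges joining two adjacent bricks. They apply this to cuts with two or four edges in minimal spines, in order to shorten a census. We apply it to cuts of any size in arbitrary triangulations. We find that for suitable graph manifolds no triangulation has better balanced cuts than the one assembled from bricks.

Let us recall what was known. Husz\'ar, Spreer and Wagner \cite{HSW} proved that treewidth is unbounded, by showing that an irreducible non-Haken manifold $M$ has Heegaard genus at most $18(\tw(M)+1)$. Upper bounds in terms of Heegaard genus and of hyperbolic volume are given in \cite{HS1} and \cite{MaPu}. Husz\'ar and Spreer \cite{HS1} classified the manifolds of treewidth at most $1$ and found many of treewidth $2$. To our knowledge no value larger than $2$ had been determined for any manifold.

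The work closest to ours is \cite{HS2}. There it is shown that, when the gluings are sufficiently complicated, the dual graph of the JSJ decomposition has treewidth at most $18(\tw(M)+1)$. It is deduced that constant-factor approximation of treewidth for graphs of bounded degree reduces to the same problem for manifolds. The loss of a large factor prevents this reduction from giving exact values. It also prevents it from giving NP-hardness from the unconditional results on graphs known to us, the strongest of which concerns the factor $1.00005$ \cite{Bo}. The estimates below lose no multiplicative factor.

\subsection{Treewidth and the main results}

Manifolds are closed, connected and orientable unless they are described as pieces of another one. A \emph{triangulation} is a finite set of tetrahedra with their faces glued in pairs, and it may have any number of vertices. Its \emph{dual graph} $\Gamma$ has a vertex for each tetrahedron and an edge for each pair of glued faces.

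A \emph{tree decomposition} of a graph assigns a set of vertices, called a \emph{bag}, to each node of a tree. The ends of every edge must lie in a common bag, and the nodes whose bags contain a given vertex must form a non-empty subtree. The \emph{width} is the largest size of a bag minus one. The least width is the \emph{treewidth} $\tw$, and the least width when the tree is a path is the \emph{pathwidth} $\pw$. Minimizing over the dual graphs of all triangulations of $M$ we get $\tw(M)\le\pw(M)$.

\begin{teo}\label{values}
For every $k\ge4$ there is an explicit irreducible graph manifold $M$ with $\tw(M)=k$.
\end{teo}

\begin{teo}\label{hard}
Given a triangulation of a graph manifold $M$ and an integer $k$, it is NP-hard to decide whether $\tw(M)\le k$, and likewise whether $\pw(M)\le k$. If the input has $n$ tetrahedra, it is NP-hard even to compute either invariant up to an additive error $n^{1/3}$.
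\end{teo}

Together with \cite{HS1}, Theorem~\ref{values} shows that every non-negative integer other than $3$ is the treewidth of a manifold. We have not been able to settle the value $3$ (see Remark~\ref{three}).

\subsection{Manifolds assembled along a graph}

A \emph{pattern} is a finite connected graph $H$ without loops, whose vertices have valence $1$ or $3$, with at least one trivalent vertex and at least two leaves. Multiple edges are allowed. We write $X$ for the set of leaves, and $\delta(A)$ for the number of edges with exactly one end in a set $A$ of vertices. These edges are said to be \emph{cut} by $A$.

\paragraph{Two invariants of a pattern.} The \emph{expansion} $h(H)$ is the largest number $h$ such that
\[
\delta(A)\ge h\cdot\min\{|A\cap X|,\ |X\setminus A|\}\qquad\text{for all }A.
\]
Taking a single leaf as $A$ we see that $h(H)\le1$. The \emph{cutwidth} $\cw(H)$ is the minimum, over all orderings of the vertices, of the largest value of $\delta$ on an initial segment.

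\paragraph{The manifold $M_H$.} Let $D$ be $100$ times the number of edges of $H$. To a vertex $v$ we associate the \emph{piece} $\Sigma_v\times S^1$. Here $\Sigma_v$ is a pair of pants if $v$ is trivalent, and an orientable surface of genus $D$ with one boundary circle if $v$ is a leaf. The boundary tori of the piece correspond to the edges at $v$.

On the $j$-th torus let $f_v$ be the fibre and $\sigma_j$ the oriented boundary circle of $\Sigma_v$. We set $\tau_j=\sigma_j+e_jf_v$, where $e_j=4$ for one chosen $j$ and $e_j=0$ for the others. For each edge $vw$ we glue the corresponding tori so that the curve $\tau$ of each side is identified to the fibre of the other side. The result is an orientable graph manifold $M_H$. It is irreducible, because the pieces are irreducible and have incompressible boundary.

Both theorems will follow from the next one.

\begin{teo}\label{sandwich}
There is a constant $c$ such that for every pattern $H$
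\[
\frac{h(H)\,|X|-3}{2}\ <\ \tw(M_H)\ \le\ \max\{4,\cw(H)\},
\qquad
\pw(M_H)\le\cw(H)+c .
\]
\end{teo}

The upper bounds are proved in Section~\ref{upper} and the lower bound in Section~\ref{lower}. In Section~\ref{appl} we construct the patterns needed for Theorems~\ref{values} and~\ref{hard}.

\section{Assemblings of bricks}\label{upper}

In this section we triangulate $M_H$ and estimate the width of the result.

\subsection{The blocks}

We divide the prism over a triangle with ordered vertices $a,b,c$ into the tetrahedra
\[
t_1=a_0b_0c_0c_1,\qquad t_2=a_0b_0b_1c_1,\qquad t_3=a_0a_1b_1c_1 .
\]
The bottom face belongs to $t_1$ and the top face to $t_3$. Each lateral square consists of a lower and an upper triangle. These belong respectively to $t_2,t_3$ over $ab$, to $t_1,t_2$ over $bc$, and to $t_1,t_3$ over $ac$. We use three kinds of blocks. The first two are the counterparts of the bricks $B_4$ and $B_3$ of \cite{MP}, and the third one replaces their self-assembling.

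\paragraph{Junctions.} A \emph{junction} is the prism with top and bottom identified. Each of its three lateral squares will be glued to a torus made of two triangles.

\paragraph{Layers.} A \emph{layer} is a tetrahedron attached along two faces to a boundary torus made of two triangles. It leaves the manifold unchanged and flips an edge of the torus. Any two one-vertex triangulations of the torus are related by flips (see \cite{JR}).

\paragraph{Collars.} Write the torus as the union of two ordered triangles, with the edges $ab$, $bc$, $ac$ of the first glued to the edges $bc$, $ab$, $ac$ of the second. The two prisms triangulate $T^2\times[0,1]$ with six tetrahedra $t_i,t_i'$, and we call this a \emph{collar}. By the description of the lateral squares, all the neighbours of $t_2$ and of $t_2'$ lie in $K=\{t_1,t_1',t_3,t_3'\}$.

A \emph{chain} is a collar with at least one layer added on each side. It triangulates $T^2\times[0,1]$, and its boundary tori can be given any prescribed one-vertex triangulations.

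\subsection{The triangulation and its width}

The surface associated to a leaf has a pants decomposition whose dual graph is a \emph{string}, namely a row of $D-1$ digons joined by bridges and ending in a loop. Replacing each leaf of $H$ by a string we get a trivalent graph $H'$. Then $M_H$ is a union of copies of $(\text{pants})\times S^1$, one for each vertex of $H'$, and the gluing maps belong to a finite list independent of $H$.

Take a junction for each vertex of $H'$, and for each edge a chain realizing the gluing map. The chains can be taken of uniformly bounded size. This gives a triangulation of $M_H$. Indeed, a junction together with the adjacent halves of its chains is the product of $S^1$ with a triangle having an annulus attached along each side, the two ends of each side being identified. The three corners of the triangle and three half-discs in the annuli form a single disc, so this base is a pair of pants.

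\begin{rem}\label{size}
The triangulation has $O(|E(H)|+D|X|)$ tetrahedra, and it is constructed from $H$ in polynomial time.
\end{rem}

For a graph $G$ of valence at most $3$, let $\widehat G$ be the graph whose vertices are the half-edges of $G$. Two half-edges are adjacent if they form an edge or start at the same vertex.

\begin{lemma}\label{halfedges}
If $H$ is a pattern then $\pw(\widehat H)\le\cw(H)$.
\end{lemma}

\begin{proof}
We visit the vertices of $H$ in an optimal order, keeping in the bag one half of each edge cut by the current initial segment. To pass a vertex $v$, we first treat one at a time the edges arriving at $v$ from earlier vertices, adding the half at $v$ and then dropping the other half. Next we add the remaining half-edges at $v$. Finally we drop the halves of the arriving edges.

The first operation needs one extra place in the bag. If $v$ is trivalent, two of its three edges belong to the same cut, either the one before $v$ or the one after $v$. Hence, whether $v$ is trivalent or a leaf, the second operation also gives a bag of size at most $\cw(H)+1$.
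\end{proof}

\begin{prop}\label{upperprop}
We have $\tw(M_H)\le\max\{4,\tw(\widehat H)\}$ and $\pw(M_H)\le\cw(H)+c$ for a constant $c$.
\end{prop}

\begin{proof}
We identify each half-edge of $H'$ with the outermost layer at that end of its chain. The dual graph $\Gamma$ is then obtained from $\widehat{H'}$ by replacing the triangle at each vertex with a junction, and the edge between the halves of each edge with the rest of a chain. In any tree decomposition a clique lies in some bag. So it suffices to decompose each replacement with bags of size at most $5$, one of which contains all its attaching vertices.

For a junction, call $u_i$ the adjacent layer that does not meet $t_i$. We use the bags
\[
\{t_1,t_2,t_3,u_2,u_3\},\qquad\{t_2,t_3,u_1,u_2,u_3\}.
\]
For a collar with adjacent layers $u$ (below) and $u'$ (above), we use the bag $K\cup\{u\}$ with the three neighbouring bags
\[
K\cup\{t_2\},\qquad K\cup\{t_2'\},\qquad\{t_3,t_3',u,u'\}.
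\]
If the collar is regarded as an edge $uu'$, a chain becomes a path, and a path with its ends joined has treewidth at most $2$. Therefore $\tw(\Gamma)\le\max\{4,\tw(\widehat{H'})\}$.

Now $\widehat{H'}$ is obtained from $\widehat H$ by attaching at single vertices the half-edge graphs of the strings. A string has cutwidth $2$, so sweeping along it as in Lemma~\ref{halfedges} shows that these graphs have pathwidth at most $3$. The first inequality follows.

For the second one we perform the sweep of Lemma~\ref{halfedges}, and we run through the whole string when we reach a leaf. At each step we temporarily add to the bag the tetrahedra of the junction or chain being crossed, whose number is bounded.
\end{proof}

Lemma~\ref{halfedges} and Proposition~\ref{upperprop} give the upper bounds in Theorem~\ref{sandwich}.

\section{Cuts of an arbitrary triangulation}\label{lower}

We now fix any triangulation of $M=M_H$, with dual graph $\Gamma$. For a set $A$ of tetrahedra, $\Gamma[A]$ denotes the induced subgraph, and $f(A)$ the number of edges of $\Gamma$ with exactly one end in $A$. Homology has rational coefficients.

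\subsection{Traces}

The next lemma adapts to several sets, and to any triangulation, the construction in Subsections 4.1 and 4.5 of \cite{MP}. By the \emph{total genus} of a closed surface we mean the sum of the genera of its components.

\begin{lemma}\label{traces}
Let $A_1,\ldots,A_r$ be disjoint sets of tetrahedra. There are disjoint compact $3$-dimensional submanifolds $Q_1,\ldots,Q_r$ of $M$ such that:
\begin{enumerate}
\item $H_1(Q_i)$ and $H_1(\Gamma[A_i])$ have the same image in $H_1(M)$;
\item $\partial Q_i$ has total genus at most $f(A_i)/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P\supset\Gamma$ be the $2$-skeleton of the dual cell decomposition, so $M\setminus P$ is a union of open balls. On each edge of $\Gamma$ leaving $A_i$ we mark a point close to its end in $A_i$. Let $\Gamma_i$ be $\Gamma[A_i]$ together with the short segments ending at these points.

Consider a $2$-cell of $P$ and its attaching path. If the path lies in $\Gamma_i$, we assign the whole cell to $i$. Otherwise we assign to $i$ a thin half-disc along each maximal arc of the path lying in $\Gamma_i$. Adding these sets to $\Gamma_i$ we get disjoint polyhedra $P_i$, and $H_1(\Gamma[A_i])\to H_1(P_i)$ is onto. The frontier $Y_i$ of $P_i$ in $P$ is a trivalent graph with $f(A_i)$ vertices, and each of its components contains a vertex.

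In a regular neighbourhood of $P$, the $P_i$ thicken to disjoint submanifolds whose frontiers are ribbon surfaces with cores $Y_i$. The boundary circles of the ribbons lie on the complementary balls, and we cap them with disjoint properly embedded discs. These discs divide the balls into smaller balls, each meeting the neighbourhood of $P$ in a connected planar surface. Let $Q_i$ be the thickening of $P_i$ together with the smaller balls attached to it. Attaching a ball along a connected surface creates no new class in $H_1$, whence (1).

A component of $\partial Q_i$ is obtained by attaching at least one disc to a component of $Y_i$. If the latter has $\nu$ vertices, then $\nu$ is even and positive, and the surface has Euler characteristic at least $1-\nu/2$. Its genus is thus at most $(\nu+2)/4\le\nu/2$, whence (2).
\end{proof}

\subsection{Incompressible surfaces}

We use the following theorem of Waldhausen \cite{Wa} (see also \cite[Proposition 1.11]{Ha}). In a compact irreducible Seifert manifold, a two-sided incompressible and boundary-incompressible surface is isotopic either to a \emph{vertical} surface (a union of fibres) or to a \emph{horizontal} one (transverse to the fibres). The computation below is the usual one for surfaces in graph manifolds, as in \cite{Ne}.

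\begin{lemma}\label{vertical}
A closed two-sided incompressible surface $F\subset M$ without sphere components is isotopic to a union of vertical tori in the pieces.
\end{lemma}

\begin{proof}
Isotope $F$ to meet the gluing tori in the fewest curves. Its intersection with each piece is then incompressible and contains no boundary-parallel annulus. So it is isotopic within the piece to a vertical or a horizontal surface. Let $d_v$ be its degree over $\Sigma_v$ in the horizontal case, and $d_v=0$ otherwise. On each boundary torus of the piece, $d_v$ is the geometric intersection number of $F$ with $f_v$.

Choose $v$ with $d_v$ maximal and suppose that $d_v>0$. We orient the horizontal surface by means of $\Sigma_v$. Its boundary on the $j$-th torus consists of coherently oriented parallel curves, with total class $d_v\sigma_j+m_jf_v$. Since the whole boundary is null-homologous in the piece, $\sum m_j=0$. The fibre of the $j$-th neighbour $w_j$ is $\sigma_j+e_jf_v$, so $d_{w_j}=|m_j-d_ve_j|$. Hence
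\[
4d_v=\Big|\sum_j(m_j-d_ve_j)\Big|\le\sum_jd_{w_j}\le3d_v,
\]
which is absurd.

So all the $d_v$ vanish. A curve of $F$ on a gluing torus would then be parallel to the fibres of both sides, which is impossible. Therefore $F$ misses the gluing tori and is vertical in each piece.
\end{proof}

\subsection{Mass}

We call \emph{vertical} a compact $3$-dimensional submanifold $N\subset M$ whose boundary consists of incompressible vertical tori in the pieces. We denote by $b(N)$ the number of these tori. Those parallel to a gluing torus are always pushed into a thin neighbourhood of it, and we regard them as lying on the corresponding edge of $H$. A pair of pants contains only boundary-parallel essential curves, so all the other tori lie in the pieces of the leaves.

For $x\in X$, the intersection of $N$ with the piece of $x$ is $\Sigma_x(N)\times S^1$ for a subsurface $\Sigma_x(N)$. We define the \emph{mass} of $N$ as
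\[
m(N)=\frac1D\sum_{x\in X}\big(\text{total genus of }\Sigma_x(N)\big).
\]
The masses of disjoint vertical submanifolds add up to at most $|X|$.

\begin{lemma}\label{isoper}
If $N$ is vertical then $b(N)\ge h(H)\cdot\min\{m(N),\,|X|-m(N)\}$.
\end{lemma}

\begin{proof}
Say that a leaf is \emph{split} if its piece contains a torus of $\partial N$ not lying on an edge, and let $p$ be the number of split leaves. Away from the neighbourhoods of the gluing tori, the piece of any other vertex is either contained in $N$ or disjoint from it. Let $A$ consist of the vertices of the first type, together with the split leaves adjacent to them.

No edge at a split leaf is cut by $A$, and every edge cut by $A$ carries a torus of $\partial N$. So $b(N)\ge\delta(A)+p$. Moreover $m(N)$ differs from $|A\cap X|$ by at most $p$. The conclusion follows, because $h(H)\le1$ and $y\mapsto\min\{y,|X|-y\}$ is $1$-Lipschitz.
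\end{proof}

Mass can be estimated from the graph $\Gamma$ alone. Project the piece of each leaf $x$ to the closed surface $\Sigma_x/\partial\Sigma_x$, and collapse the rest of $M$ to a point. This maps $M$ to a wedge of closed surfaces, and induces a surjection of $H_1(M)$ onto a vector space $V$ of dimension $2D|X|$. For a submanifold $N$ we write $w(N)$ for the dimension of the image of $H_1(N)$ in $V$. For a set $A$ of tetrahedra we define $w(A)$ in the same way, using $H_1(\Gamma[A])$.

If $N$ is vertical, its image in $V$ is the direct sum of the images of the $H_1(\Sigma_x(N))$. The image of the homology of a subsurface in that of a closed surface has dimension at least twice its total genus. It exceeds this value by at most the number of boundary curves. Therefore
\begin{equation}\label{masshom}
2D\,m(N)\ \le\ w(N)\ \le\ 2D\,m(N)+b(N).
\end{equation}

\begin{prop}\label{straighten}
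Let $A_1,\ldots,A_r$ be disjoint sets of tetrahedra. There are disjoint vertical submanifolds $N_1,\ldots,N_r$ with
\[
b(N_i)\le\tfrac12f(A_i),\qquad
w(A_i)-\tfrac32f(A_i)\ \le\ 2D\,m(N_i)\ \le\ w(A_i).
\]
\end{prop}

\begin{proof}
We start from the $Q_i$ of Lemma~\ref{traces} and simplify $F=\bigcup\partial Q_i$ by two moves.

Suppose that some $\partial Q_i$ has a compressing disc with interior disjoint from $F$. If the disc lies in $Q_i$, we remove a neighbourhood of it from $Q_i$, and $w(Q_i)$ decreases by at most $1$. If not, it lies outside all the $Q_j$; we then add a neighbourhood of it to $Q_i$, and $w(Q_i)$ does not change.

Suppose instead that a component of $F$ is a sphere. It bounds a ball, and we assign the whole ball to the region lying just outside it. This changes no $w(Q_j)$.

The moves keep the $Q_i$ disjoint and never increase the total genus of any $\partial Q_i$. Consider twice the total genus of $\partial Q_i$ minus the number of its non-spherical components. This quantity is non-negative and initially at most $f(A_i)$. It decreases at each compression of $\partial Q_i$, and no move increases it. So $\partial Q_i$ is compressed at most $f(A_i)$ times, and the process ends.

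At the end $F$ has no spheres, and it is incompressible by an innermost disc argument. By Lemma~\ref{vertical} an ambient isotopy turns the $Q_i$ into vertical submanifolds $N_i$. The total genus of $\partial N_i$ is $b(N_i)$, so $b(N_i)\le f(A_i)/2$. We also have $w(A_i)-f(A_i)\le w(N_i)\le w(A_i)$, and we conclude by \eqref{masshom}.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{sandwich}}

For graphs, a well-connected set of vertices bounds treewidth from below, because some bag must divide the set evenly (see \cite{Re}). We imitate this argument, with $w$ in place of the number of vertices.

Choose the triangulation and a tree decomposition of $\Gamma$ with bags of size at most $s=\tw(M)+1$. By the upper bound already proved, $s\le|E(H)|+2$, so $17s<D$.

Fix a root of the tree. For a node $t$, let $U_t$ be the union of the bags of $t$ and its descendants. Since $H_1(\Gamma)\to H_1(M)$ is onto, at the root we have $w(U_t)=2D|X|$. We can therefore choose a node $t$ such that $w(U_t)>D|X|$, while $w(U_{t'})\le D|X|$ for all its children $t'$.

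Let $S$ be the bag of $t$. Let $A_0$ be the complement of $U_t$, and let $A_1,\ldots,A_r$ be the sets $U_{t'}\setminus S$. The sets $A_0,\ldots,A_r$ partition the tetrahedra outside $S$, and no edge of $\Gamma$ joins two of them. Since $\Gamma$ is $4$-valent,
\begin{equation}\label{faces}
\sum_{i=0}^rf(A_i)\le4s .
\end{equation}
Deleting the edges incident to $S$ lowers the first Betti number of $\Gamma$ by at most $4s$. Hence
\begin{equation}\label{total}
\sum_{i=0}^rw(A_i)\ge2D|X|-4s .
\end{equation}

We first apply Proposition~\ref{straighten} to the pair $U_t,A_0$, for which $f(U_t)=f(A_0)\le4s$. The two masses add up to at most $|X|$, so $w(U_t)+w(A_0)\le2D|X|+12s$. Thus $w(A_i)\le D|X|+12s$ for $i=0$, and the same holds for $i\ge1$ by the choice of $t$.

We now apply Proposition~\ref{straighten} to $A_0,\ldots,A_r$ and set $m_i=m(N_i)$. Using \eqref{faces} and \eqref{total} we get
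\[
m_i\le\frac{|X|}2+\frac{6s}D,\qquad
|X|-\frac{5s}D\ \le\ \sum_im_i\ \le\ |X| .
\]
At most one $m_i$ exceeds $|X|/2$, and for this index $|X|-m_i\ge m_i-12s/D$. Lemma~\ref{isoper} then gives
\[
2s\ \ge\ \sum_ib(N_i)\ \ge\ h(H)\sum_i\min\{m_i,|X|-m_i\}
\ \ge\ h(H)\Big(|X|-\frac{17s}D\Big)\ >\ h(H)|X|-1 .
\]
Since $s=\tw(M)+1$, this is the required inequality. \hfill$\square$

\section{Two families of patterns}\label{appl}

Both families are made of disjoint paths, called \emph{rows}, joined by extra edges, called \emph{rungs}. The ends of the rungs are always pairwise distinct.

\subsection{Manifolds of treewidth $k$}

Let $k\ge3$ and $\rho=k-1$. We take $\rho$ rows, each running from a left leaf to a right leaf. We join each pair of rows by $\rho+1$ rungs in the left half and by $\rho+1$ rungs in the right half. Between the two halves we add one more rung, joining the first row to the second. Call $z$ its end on the first row, and $H_k^0$ the resulting pattern.

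We now replace $z$ by a hexagon. The three edges at $z$ are attached to alternate vertices of the hexagon, and a new leaf is attached to each of the other three vertices. This gives a pattern $H_k$ with $2\rho+3=2k+1$ leaves. We let the first row run along the shorter way through the hexagon.

\begin{lemma}\label{linked}
$h(H_k)=1$.
\end{lemma}

\begin{proof}
We must show that $\delta(A)\ge\min\{|A\cap X|,|X\setminus A|\}$. The right-hand side is at most $\rho+1$, so we can assume that $\delta(A)\le\rho$.

Suppose first that every row contains a cut edge. Then each row contains exactly one, and no other edge is cut. The hexagon has at most one cut edge, hence none, so its three leaves lie on the same side. The two leaves of each row lie on opposite sides. Therefore the minimum is $\rho=\delta(A)$.

Suppose now that some row contains no cut edge. Up to replacing $A$ by its complement, this row lies in $A$. Every other row is joined to it by $\rho+1$ rungs in each half, and these are not all cut. So we can select a vertex of $A$ in each half of each row.

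We join each left or right leaf, along its row, to the nearer selected vertex. From each leaf of the hexagon we go to the hexagon, take one step clockwise, and leave it. We then continue to a selected vertex: in one case leftwards on the first row, in one case rightwards on the first row, and in one case along the middle rung and the second row.

These paths are edge-disjoint and join all the leaves to $A$. Each path starting outside $A$ contains a cut edge, so $\delta(A)\ge|X\setminus A|$.
\end{proof}

\begin{lemma}\label{sweep}
$\tw(\widehat{H_k})\le\max\{4,k\}$.
\end{lemma}

\begin{proof}
Order the vertices of $H_k^0$ from left to right, placing the two ends of each rung consecutively. An initial segment cuts at most one edge of each row and at most one rung, so $\cw(H_k^0)\le k$. By Lemma~\ref{halfedges}, $\widehat{H_k^0}$ has a decomposition of width at most $k$. Some bag contains the three half-edges $y_1,y_2,y_3$ at $z$.

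In $\widehat{H_k}$ the hexagon gives a cycle $c_1,\ldots,c_{12}$. Each $y_i$, and each half-edge directed towards a new leaf, is adjacent to two consecutive vertices of this cycle. Number the cycle so that $y_1$ is adjacent to $c_1$ and $c_2$. To the bag containing $y_1,y_2,y_3$ we attach the path of bags
\[
\{y_1,y_2,y_3,c_1,c_2\},\qquad\{y_2,y_3,c_1,c_j,c_{j+1}\}\quad(j=2,\ldots,11).
\]
The half-edges leading to the new leaves are accommodated by further bags of size at most $3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{values}]
Let $M=M_{H_k}$ with $k\ge4$. Theorem~\ref{sandwich} and Lemma~\ref{linked} give $\tw(M)>k-1$. Proposition~\ref{upperprop} and Lemma~\ref{sweep} give $\tw(M)\le k$.
\end{proof}

\begin{rem}\label{three}
For $k=3$ the same proof only shows that $\tw(M_{H_3})$ is $3$ or $4$, because our decompositions of junctions and collars use bags of size $5$.
\end{rem}

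\subsection{Hardness}

We reduce from the problem of finding the size $\mu$ of a maximum cut in a simple graph $G_0$, which is NP-hard \cite{GJS}. Passing to a complementary graph, in order to turn a maximum cut into a minimum one, is a device also used in \cite{GJS}. Let $n_0$ be the number of vertices of $G_0$, which we can assume to be large.

\paragraph{A dense graph.} Set $\ell=n_0^6$ and $n_1=4\ell n_0$. We replace each vertex of $G_0$ by $\ell$ copies and each edge by the $\ell^2$ edges between copies of its ends. We then add isolated vertices to get a graph $G_1$ with $n_1$ vertices.

The size of a cut of $G_1$ is an affine function of the number of copies of any one vertex placed on a given side. So the maximum cut of $G_1$ has size $\ell^2\mu$, and $\ell^2\mu\le n_1^2/64$.

Let $G$ be the multigraph on the same vertices in which two vertices are joined by $3$ edges if they are adjacent in $G_1$, and by $4$ edges otherwise. For a set $A$ of $a$ vertices we have
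\[
\delta_G(A)=4a(n_1-a)-\delta_{G_1}(A).
\]
We set $\beta=n_1^2-\ell^2\mu$.

\begin{lemma}\label{dense}
We have $\cw(G)\le\beta$, and $\delta_G(A)\ge2a\beta/n_1$ whenever $a=|A|\le n_1/2$.
\end{lemma}

\begin{proof}
Take a maximum cut of $G_0$. We list first the copies of the vertices on one side, then the added isolated vertices, and then the copies of the vertices on the other side. An initial segment with $n_1/4\le a\le3n_1/4$ has $\delta_{G_1}=\ell^2\mu$, so $\delta_G\le\beta$. Any other initial segment has $\delta_G\le3n_1^2/4\le\beta$.

For the second assertion we write
\[
\delta_G(A)-\frac{2a\beta}{n_1}
=4a\Big(\frac{n_1}2-a\Big)-\delta_{G_1}(A)+\frac{2a}{n_1}\ell^2\mu .
\]
If $a\le n_1/4$, the first term is at least $an_1\ge\delta_{G_1}(A)$. If $a\ge n_1/4$, we use $\delta_{G_1}(A)\le\ell^2\mu$ and find that the right-hand side is at least
\[
\Big(\frac{n_1}2-a\Big)\Big(4a-\frac{2\ell^2\mu}{n_1}\Big)\ge0 .\qedhere
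\]
\end{proof}

\paragraph{From $G$ to a pattern.} For a vertex $u$ of $G$, let $W_u$ be the graph with $\deg(u)+2n_1\le6n_1$ rows and one rung between each pair of rows. Each row starts at a vertex of valence $1$, called a \emph{terminal}, and stops at its last rung.

For each edge $uv$ of $G$ we join a terminal of $W_u$ to a terminal of $W_v$, using each terminal at most once. This leaves $2n_1$ leaves in each $W_u$. Suppressing the vertices of valence $2$ we get a pattern $H$ with $|X|=2n_1^2$ leaves and $O(n_1^3)$ edges.

\begin{lemma}\label{patternlemma}
$h(H)\ge\beta/n_1^2$ and $\cw(H)\le\beta+10n_1+1$.
\end{lemma}

\begin{proof}
Suppressing a vertex of valence $2$ does not decrease the expansion and does not increase the cutwidth. So we can argue before the suppression.

Let $A$ be a set of vertices. Fix $u$, and suppose that $W_u$ has $i$ terminals in $A$ and $j$ outside. Let $i'$ and $j'$ be the numbers of the corresponding rows that contain a cut edge. A rung between an uncut row in $A$ and an uncut row outside $A$ is cut. So the number of cut edges in $W_u$ is at least
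\[
i'+j'+(i-i')(j-j')\ \ge\ \min\{i,j\}.
\]

Let $A^*$ be the set of those $u$ for which $i\ge j$, and put $a=|A^*|$. Call a terminal of $W_u$ \emph{misplaced} if it lies outside $A$ while $u\in A^*$, or in $A$ while $u\notin A^*$. By the above, $W_u$ contains at least as many cut edges as misplaced terminals. An edge of $G$ cut by $A^*$ is also cut by $A$, unless one of its two terminals is misplaced. If $q$ is the number of misplaced leaves, we deduce that
\[
\delta(A)\ge\delta_G(A^*)+q,\qquad
\min\{|A\cap X|,|X\setminus A|\}\le2n_1\min\{a,n_1-a\}+q .
\]
Since $\beta\le n_1^2$, Lemma~\ref{dense} gives the first inequality.

For the second one, list the $W_u$ in the order given by Lemma~\ref{dense}. In each $W_u$ list first the terminals and then the ends of the rungs, one rung at a time, following the rows. (We attach the rungs along the rows according to one fixed ordering of the rungs.) An initial segment ending in $W_u$ cuts at most $\beta$ edges of $G$ not incident to $u$, at most $4n_1$ edges incident to $u$, at most $6n_1$ edges of rows, and at most one rung.
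\end{proof}

\begin{proof}[Proof of Theorem~\ref{hard}]
By Remark~\ref{size}, from $G_0$ we construct in polynomial time a triangulation of $M_H$ with $n=O(n_1^5)=O(n_0^{35})$ tetrahedra. Theorem~\ref{sandwich} and Lemma~\ref{patternlemma} give
\[
n_1^2-\ell^2\mu-\tfrac32\ <\ \tw(M_H)\ \le\ \pw(M_H)\ \le\ n_1^2-\ell^2\mu+10n_1+1+c .
\]
Here $\ell^2=n_0^{12}$, while $n_1=O(n_0^7)$ and $n^{1/3}=O(n_0^{35/3})$. So, for $n_0$ large and any integer $\mu_0$, we have $\mu\ge\mu_0$ if and only if
\[
\tw(M_H)\le n_1^2-\ell^2\mu_0+\lfloor\ell^2/2\rfloor ,
\]
and the same equivalence holds for $\pw(M_H)$. Moreover, if $y$ is within $n^{1/3}$ of either invariant, then $\mu$ is the integer nearest to $(n_1^2-y)/\ell^2$.
\end{proof}

\end{document}
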